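\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Generalized synchronization in discrete maps.\\ The exact length of the prehistory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much prehistory is needed to resolve generalized synchronization with accuracy $\eps$. For a broad class of chaotic drives, and a response of any dimension that contracts only on average, the necessary and sufficient length is $K\simeq(1/r_*-1/s)\ln(1/\eps)$. Here $-s$ is the negative Lyapunov exponent of the drive ($s=\infty$ for an expanding one), and either $r_*=s$ or $-r_*$ is a conditional exponent. Thus the H\"older exponent of the synchronization function is exactly $r_*/s$. A sufficient length, beyond which the linear phase tube relation holds, is obtained for every drive and for mutual coupling. For logistic maps we prove that, outside a countable set of coupling strengths, $-r_*$ is the conditional exponent and no finite prehistory determines the response. For mutually coupled H\'enon maps two steps always suffice.
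\end{abstract}

\end{frontmatter}

\section{Introduction}

Coupled chaotic systems can lock to each other even when their motions look quite different~\cite{PRK}. In generalized synchronization the response forgets its initial state and becomes a function of the drive~\cite{Rulkov,Aux}. The regime is called strong or weak according to whether this function is smooth or fractal~\cite{Pyragas}.

Hunt, Ott and Yorke~\cite{HOY} expressed the H\"older exponent of the function as a ratio of Lyapunov exponents. Sufficient conditions for regularity have been proved under uniform contraction~\cite{ACC,GHO} and, on sets of large measure, under contraction on average~\cite{Stark}. Matching obstructions are known mainly for a scalar response over a uniformly hyperbolic or Markov drive~\cite{HNW,DGGJ,WW}. The past of a non-invertible drive was brought into the theory in~\cite{ACR}. Rulkov and Afraimovich~\cite{RA} showed that a fixed delay improves the constant in their H\"older estimate while leaving its exponent unchanged.

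Koronovskii, Moskalenko, Shurygina and Hramov~\cite{KMSH}, following~\cite{KMH}, proposed the relation
\begin{equation}\label{finite}
y_n=F[x_n,x_{n-1},\dots,x_{n-K}]
\end{equation}
with a smooth $F$. They estimated $K$ as the reciprocal modulus of the largest conditional exponent. They found numerically that the deviations of the two systems are linearly related inside a \emph{phase tube}, the set of trajectories whose drive stays $\eps$-close to a reference one for $K$ steps.

In this Letter we prove that linear relation without assuming~(\ref{finite}), which turns out to fail for the logistic maps of~\cite{KMSH}. We then find the exact length of the tube. It grows logarithmically as $\eps\to0$, and both the drive and the response enter the coefficient. To our knowledge, neither this law nor the exact H\"older exponent has been established before for a non-uniformly hyperbolic drive and a multidimensional response.

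\section{The theory of phase tubes for discrete maps}

Consider a $C^2$ map $T$ of the variable $z=(x,y)\in\mathbb R^m\times\mathbb R^l$,
\begin{equation}
x_{n+1}=H(x_n,y_n),\qquad y_{n+1}=G(x_n,y_n).
\end{equation}
The coupling is unidirectional if $H$ does not depend on $y$. Let $\Omega$ be the space of trajectories $\omega=(z_n)_{n\in\mathbb Z}$ lying in a fixed compact set, with the product topology. Let $\mu$ be an ergodic shift-invariant probability measure on $\Omega$. Put $A_n=\partial_yG(z_n)$ and $B_n=\partial_xG(z_n)$. We assume that $\ln|\det A_0|$ is integrable, and for unidirectional coupling that $\ln|\det DH|$ is too. Critical points are allowed.

Let $-r_1>-r_2>\cdots$ be the conditional exponents, that is, the Lyapunov exponents of $(A_n)$. Throughout, \emph{generalized synchronization} means that
\begin{equation}\label{GS}
r_1>0\quad\text{and}\quad y_0=F(x_0,x_{-1},\dots)\ \text{almost surely}
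\end{equation}
for some measurable $F$. The second condition follows from the auxiliary system test~\cite{Aux}: if a replica started at a fixed state approaches $y_n$ almost surely, then by stationarity $y_0$ is a limit in probability of functions of the past of $x$.

If the coupling is unidirectional and $H$ is a diffeomorphism with a negative exponent, let $-s$ be its smallest exponent. In all other cases put $s=\infty$. For $\kappa\ge0$ set
\[
L=\ln(1/\eps),\qquad K=\lfloor\kappa L\rfloor,\qquad N=(\kappa+1/s)L,
\]
where we require $\kappa>0$ if $s=\infty$. For two trajectories write $\delta z_n=z'_n-z_n$. The trajectory $\omega'$ lies in the phase tube of $\omega$ if
\begin{equation}\label{tube}
|\delta x_{-k}|<\eps,\qquad k=0,\dots,K.
\end{equation}

Contraction on average permits rare bursts, so we discard an arbitrarily small fraction of the data, as in~\cite{Stark}. An estimate holds \emph{on large sets} if there are sets $\Lambda$ of measure arbitrarily close to one, on each of which it holds uniformly for all small $\eps$ and all $\omega,\omega'\in\Lambda$ obeying~(\ref{tube}). Define
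\begin{equation}
\alpha(\kappa)=\sup\{\beta\in[0,1]:\ \delta y_0=O(\eps^\beta)\text{ on large sets}\}.
\end{equation}
The tube resolves the response as finely as the drive when $\alpha=1$. The required prehistory is therefore $K_c=\kappa_cL$, where $\kappa_c=\inf\{\kappa:\alpha(\kappa)=1\}$.

\paragraph{A sufficient length}
The first result needs no further assumptions.

\begin{theorem}\label{th1}
Let $\Theta=r_1(\kappa+1/s)$. Then $\alpha(\kappa)\ge\min\{1,\Theta\}$. For every $\beta<\min\{2,\Theta\}$ one has, on large sets,
\begin{equation}\label{lin}
\delta y_0=\mathbf C(\omega)\,\delta x_0+O(\eps^\beta)
\end{equation}
for unidirectional coupling, with a matrix $\mathbf C$ independent of $\eps$ and $\kappa$, and
\begin{equation}\label{lin2}
\delta y_0=\sum_{k=1}^{K}A_{-1}\cdots A_{-k+1}B_{-k}\,\delta x_{-k}+O(\eps^\beta)
\end{equation}
for mutual coupling.
\end{theorem}

We use Lyapunov norms~\cite{BP}. Let $D_n$ stand for $A_n$ or, for unidirectional coupling, also for $DH(x_n)$ or $DT(z_n)$. For each small $\eta>0$ and almost every $\omega$ there are norms $\|\cdot\|_n$ and a stationary sequence $\ell_n\ge1$ with
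\[
|v|\le\|v\|_n\le\ell_n|v|,\qquad e^{-\eta}\le\ell_{n+1}/\ell_n\le e^\eta .
\]
The norm of a vector is the maximum of the norms of its Oseledets components. The matrix $D_n$ multiplies the norm of the component with exponent $\lambda$ by a factor in $[e^{\lambda-\eta},e^{\lambda+\eta}]$. We take $\eta=\zeta^2$ with $1/\zeta$ a large integer. Below, $M$ bounds the first two derivatives of the maps.

Fix a compact set $\Lambda_0$ with $\mu(\Lambda_0)>3/4$ on which $\ell_0$ is bounded and the equality in~(\ref{GS}) holds. By compactness:
\begin{itemize}
\item[(U)] if $\omega,\omega'\in\Lambda_0$ and their $x$-components are close enough over a long enough past, then $|\delta y_0|$ is as small as we wish.
\end{itemize}

\begin{lemma}\label{lem1}
There is $c_0=c_0(\eta)>0$ with the following property. Suppose that $y'_{n+1}=G(x'_n,y'_n)$ and $|\delta x_n|\le c_0\ell_n^{-2}$ for $p\le n<q$, and that $|\delta y_p|\le c_0\ell_p^{-2}$. Then
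\begin{equation}\label{duh}
|\delta y_q|\le e^{-(r_1-2\eta)(q-p)}\ell_p|\delta y_p|
+M\sum_{n=p}^{q-1}e^{-(r_1-2\eta)(q-1-n)}\ell_{n+1}|\delta x_n| .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0\le c_1$. On the ball $\|y-y_n\|_n\le c_1/\ell_n$ the map $G(x'_n,\cdot)$ has Lipschitz constant at most $e^{-r_1+\eta}+2Me^\eta c_1$ in the Lyapunov norms. For small $c_1$ this is at most $e^{-r_1+2\eta}$. The centre of the ball is sent within $M\ell_{n+1}|\delta x_n|$ of $y_{n+1}$. Choose $c_0$ so that $e^{-r_1+3\eta}c_1+Me^{2\eta}c_0\le c_1$. Then each ball is mapped into the next one, and iteration gives~(\ref{duh}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By the Birkhoff and Egorov theorems there is a set $\Lambda$, of measure as close to one as we wish, on which $\ell_0$ is bounded and the frequency of past visits to $\Lambda_0$ converges uniformly. Let $C$ denote constants depending only on $\kappa$ and the exponents. Write $u\lesssim v$ if $u\le\eps^{-C\zeta}v$ for small $\eps$. On $\Lambda$ we have $\ell_n\le\eps^{-C\eta}$ for $|n|\le N$.

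We first show that
\begin{equation}\label{xb}
|\delta x_{-k}|\le\eps^{1-k/N-C\eta}\le\eps^{\zeta/2},\qquad 0\le k\le(1-\zeta)N.
\end{equation}
For $k\le K$ this follows from~(\ref{tube}), which settles the case $s=\infty$. Let $s<\infty$. While $|\delta x_n|\le\eps^{\zeta/2}$, the quadratic remainder of $H^{-1}$ is $o(\|\delta x_n\|_n)$, so that $\|\delta x_{n-1}\|_{n-1}\le e^{s+2\eta}\|\delta x_n\|_n$. Starting from $n=-K$ we get $|\delta x_{-k}|\le\eps^{-C\eta}e^{-s(N-k)}$. Since $s\ge L/N$, this proves~(\ref{xb}) by induction.

Each of the two trajectories is in $\Lambda_0$ during more than half of the interval $[-(1-2\zeta)N,-(1-3\zeta)N]$. Hence they have a common visit $p$ there. By (U) and~(\ref{xb}), Lemma~\ref{lem1} applies from time $p$. A geometric sum of $O(L)$ terms is $\lesssim$ the larger of its end terms. With $\gamma=\min\{1,\Theta\}$ and $J=\lfloor(1-4\zeta)N\rfloor$, formula~(\ref{duh}) thus gives
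\begin{equation}\label{zb}
|\delta z_{-k}|\lesssim\eps^{\gamma(1-k/N)},\qquad
|\delta z_{-k}|\le\eps^{\gamma\zeta/2},\qquad 0\le k\le J.
\end{equation}
The second bound uses $-k-p\ge\zeta N$ and $\eta=\zeta^2$. Taking $k=0$ and $\zeta$ small yields $\alpha\ge\gamma$.

Next, iterate $\delta y_{n+1}=A_n\delta y_n+B_n\delta x_n+O(|\delta z_n|^2)$ from $n=-J$. The initial value and the remainders contribute
\begin{equation}\label{err}
\lesssim e^{-r_1N}+\sum_{k\le J}e^{-r_1k}\eps^{2\gamma(1-k/N)}
\lesssim\eps^{\Theta}+\eps^{2\gamma}\lesssim\eps^{\min\{2,\Theta\}} .
\end{equation}
For mutual coupling the terms $J<k\le K$ of~(\ref{lin2}) obey the same bound, and (\ref{lin2}) follows.

For unidirectional coupling, split the tangent space of $T$ into a fast part, with exponents $\le-r_1$, and a slow part. The fast part contains all vectors $(0,v)$. So there is a measurable matrix $\mathbf C(\omega)$ with $v=\mathbf Cu$ for every slow vector $(u,v)$, and we may assume it bounded on $\Lambda$. Then $|\delta y_0-\mathbf C\delta x_0|$ is at most a constant times the fast component of $\delta z_0$. That component is bounded by~(\ref{err}), since $\delta z_{n+1}=DT(z_n)\delta z_n+O(|\delta z_n|^2)$.
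\end{proof}

\paragraph{The exact length}
In the rest of this section the coupling is unidirectional. We need a standard perturbation argument (cf.~\cite{Ruelle}).

\begin{lemma}\label{lem2}
Let $4\eta$ be less than the gaps between the exponents of $(D_n)$, and let $c_2=c_2(\eta)$ be small. Suppose that $w_p\ne0$ and $\|w_{n+1}-D_nw_n\|_{n+1}\le c_2\|w_n\|_n$ for all $n\ge p$. Then for some exponent $\lambda$ the ratio $\|w_{n+1}\|_{n+1}/\|w_n\|_n$ is at most $e^{\lambda+2\eta}$ for all $n\ge p$, and at least $e^{\lambda-2\eta}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\lambda(n)$ be the exponent of a largest component of $w_n$. The ratio lies between $e^{\lambda(n)-2\eta}$ and $e^{\lambda(n+1)+2\eta}$. Hence $\lambda(n)$ is non-decreasing. Take $\lambda$ to be its final value.
\end{proof}

In particular, suppose that $|w_{n+1}-D_nw_n|$ is exponentially small relative to $|w_n|$. Letting $\eta\to0$, we see that either $w_n$ eventually vanishes or $n^{-1}\ln|w_n|$ tends to an exponent.

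Let $\Omega_0$ be the set of full measure on which, for every $\zeta$, the norms exist and the past and future frequencies of visits to $\Lambda_0$ equal $\mu(\Lambda_0)$. Call a pair in $\Omega_0$ \emph{converging} if $\limsup_{n\to\infty}n^{-1}\ln|\delta x_n|\le-s$. For $s=\infty$ we require instead that $\delta x_n=0$ for large $n$.

For such a pair, (U) and Lemma~\ref{lem1}, applied at a late common visit to $\Lambda_0$, show that $\delta z_n$ decays exponentially. By Lemma~\ref{lem2} the rate
\[
\rho=-\lim_{n\to\infty}n^{-1}\ln|\delta z_n|\in(0,\infty]
\]
exists. If $\rho<s$, then $\delta x_n$ is exponentially small relative to $\delta y_n$, and Lemma~\ref{lem2} for $(A_n)$ shows that $\rho$ is one of the $r_j$. We can therefore define
\begin{equation}\label{rstar}
r_*=\max_{\Omega'}\ \min_{\text{converging pairs in }\Omega'}\min\{\rho,s\}
\ \in\ \{r_j:r_j<s\}\cup\{s\},
\end{equation}
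where $\Omega'$ runs over the subsets of $\Omega_0$ of full measure. Let $\Omega_*$ attain the maximum. Thus $r_*$ is the slowest rate of the response that a difference between converging drive histories actually excites.

Two classes of drives will be singled out.
\begin{itemize}
\item[(I)] $H$ is a diffeomorphism with a positive exponent, no zero exponent, and only one negative exponent $-s$, of any multiplicity.
\item[(II)] All exponents of $H$ are positive.
\end{itemize}
In these classes Pesin theory~\cite{BP,QXZ} gives sets of measure arbitrarily close to one on which two trajectories with small $|\delta x_0|$ can be \emph{spliced}. Namely, the local stable manifold of the drive of $\omega$ meets the local unstable manifold of the drive of $\omega'$ in a drive trajectory $x''$ with
\begin{equation}\label{splice}
|x''_{-n}-x'_{-n}|+|x''_n-x_n|\le\mathrm{const}\,|\delta x_0|\,e^{-\chi n},\qquad n\ge0 .
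\end{equation}
Here $\chi>0$ depends only on the exponents. In class (II) one puts $x''_0=x_0$ and follows the inverse branches of $\omega'$.

The drive has the \emph{product property} if, for any prescribed set of drive trajectories of full measure, the splice of $\mu\times\mu$-almost every such pair belongs to that set. Sinai--Ruelle--Bowen (SRB) measures have this property; in class (II) these are the absolutely continuous measures. Indeed, their conditional measures on unstable manifolds are equivalent to volume~\cite{QXZ,LY}. So, for almost every $\omega'$, the exceptional trajectories fill zero volume in its local unstable manifold. The set of $\omega$ with an exceptional splice is then null, by absolute continuity of the stable holonomy~\cite{BP} in class (I) and of the measure itself in class (II).

\begin{theorem}\label{th2}
For every drive,
\begin{equation}\label{both}
\min\{1,r_1(\kappa+1/s)\}\le\alpha(\kappa)\le\min\{1,r_*(\kappa+1/s)\}.
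\end{equation}
If $r_*=r_1$, or if the drive is of class {\rm(I)} or {\rm(II)} and has the product property, then
\begin{equation}\label{law}
\alpha(\kappa)=\min\Bigl\{1,\ r_*\Bigl(\kappa+\frac1s\Bigr)\Bigr\},\qquad
K_c=\Bigl(\frac1{r_*}-\frac1s\Bigr)\ln\frac1\eps .
\end{equation}
\end{theorem}

\begin{proof}
The left inequality in~(\ref{both}) is Theorem~\ref{th1}. The right one is trivial if $r_*=s$, so let $r_*<s$. Suppose that $\delta y_0=O(\eps^\beta)$ on a set $\Lambda$ with $\mu(\Lambda)>1/2$. The trajectories of $\Omega_*$ that visit $\Lambda$ with frequency $\mu(\Lambda)$ have full measure. By~(\ref{rstar}) they include a converging pair with $\rho=r_*$. Both members of this pair are in $\Lambda$ at infinitely many common times $n$. For such $n$ choose
\[
L=(1-\zeta)\,n/(\kappa+1/s).
\]
Then $n-K\ge\zeta n+L/s$, so $|\delta x_{n-k}|<\eps$ for $0\le k\le K$ when $n$ is large. Hence $e^{-r_*n+o(n)}=|\delta y_n|=O(e^{-\beta L})$. Letting $n\to\infty$ and then $\zeta\to0$ gives $\beta\le r_*(\kappa+1/s)$. This proves~(\ref{both}), and also~(\ref{law}) when $r_*=r_1$.

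Now assume the product property. Shrink the set $\Lambda$ from the proof of Theorem~\ref{th1} so that it lies in $\Omega_*$ and~(\ref{splice}) holds on it. For almost every pair in $\Lambda$ obeying~(\ref{tube}), the splice is the drive of some $\omega''\in\Omega_*$.

First compare $\omega''$ with the reference trajectory $\omega'$. They have common visits to $\Lambda_0$ at times $p\to-\infty$. By~(\ref{splice}) and (U), Lemma~\ref{lem1} applies from these times. In the limit it gives
\begin{equation}\label{past}
|z''_{-k}-z'_{-k}|\le\mathrm{const}\cdot\eps,\qquad k\ge0 .
\end{equation}

Next put $w_n=z''_n-z_n$. By~(\ref{zb}) and~(\ref{past}), $|w_n|\le2\eps^{\gamma\zeta/2}$ for $-J\le n\le0$. For $n\ge0$, formula~(\ref{splice}) and Lemma~\ref{lem1} with $p=0$ give
\[
|w_n|\le\mathrm{const}\cdot\eps^{\gamma\zeta/2}e^{-n\min\{r_1,\chi\}/2}.
\]
Thus $M\ell_{n+1}|w_n|\le c_2$ for all $n\ge-J$ when $\eps$ is small. So either $w_{-J}=0$, or Lemma~\ref{lem2} applies to $DT$ with $p=-J$.

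The pair $(\omega,\omega'')$ is converging. In class (II) its drives coincide for $n\ge0$. In class (I) they approach each other exponentially, and by Lemma~\ref{lem2} the only available rate is $s$. Its rate $\rho$ is therefore at least $r_*$. The lower bound of Lemma~\ref{lem2} now forces $\lambda\le-r_*+3\eta$. The upper bound, which is valid from time $-J$ on, then yields
\begin{equation}\label{wzero}
|w_0|\lesssim e^{-r_*N},\qquad\text{with }w_0=0\text{ if }r_*=\infty .
\end{equation}
Together with~(\ref{past}), this gives $|\delta y_0|\lesssim\eps+\eps^{r_*(\kappa+1/s)}$ for almost every pair in the tube. Condition~(\ref{tube}) is open and $\delta y_0$ is continuous. The bound thus extends to all pairs once $\Lambda$ is intersected with the support of $\mu|_\Lambda$, which does not change its measure. Letting $\zeta\to0$ completes the proof.
\end{proof}

For $\kappa<\kappa_c$ no measurable matrix can satisfy $\delta y_0=\mathbf C(\omega)\delta x_0+o(\eps)$ on large sets, since this would give $\alpha=1$. When $r_*=r_1$, Theorem~\ref{th1} supplies such a matrix for every $\kappa>\kappa_c$. In that case $K_c$ is also the exact threshold for the linear relation.

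\section{Logistic maps}

We now compute $r_*$ for the first system of~\cite{KMSH},
\begin{equation}\label{logi}
\begin{aligned}
x_{n+1}&=f(x_n)=a_xx_n(1-x_n),\\
y_{n+1}&=(1-\sigma)a_yy_n(1-y_n)+\sigma f(x_n).
\end{aligned}
\end{equation}
Here $s=\infty$ and $r_*\in\{r_1,\infty\}$. We take any synchronous regime whose drive measure is non-atomic, has a positive exponent and has the product property. Examples of such drive measures are an absolutely continuous one with positive exponent, and a Gibbs measure on an expanding Cantor repeller.

\begin{theorem}\label{th3}
Let $2<a_x<4$, $a_y>0$ and $a_y\ne a_x$. For all $\sigma\in(0,1)$ outside a countable set, every such regime has $r_*=r_1$. Hence
\[
\alpha(\kappa)=\min\{1,r_1\kappa\},\qquad K_c=r_1^{-1}\ln(1/\eps),
\]
and~{\rm(\ref{finite})} fails for every finite $K$ and every measurable $F$. For $a_x=3.75$ and $a_y=3.79$, no terminating decimal $\sigma$ is exceptional.
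\end{theorem}

The proof shows that $r_*=\infty$ would confine the motion to an algebraic curve, and then excludes such curves. It uses classical facts of complex dynamics~\cite{Milnor}. Related rigidity results, which we do not use, concern invariant analytic curves of rational maps~\cite{Eremenko} and history independence for polynomial skew products~\cite{He}.

\begin{proof}
Relation~(\ref{finite}) would imply $r_*=\infty$. So assume that $r_*=\infty$.

\emph{Step 1: an analytic curve has positive measure.}
Fix $\kappa=1$, a small $\eps$ and a typical $\omega'\in\Lambda$. By~(\ref{wzero}), $z_0=z''_0$ for almost every $\omega\in\Lambda$ in the tube of $\omega'$. These $\omega$ have positive measure.

The inverse branches of $f$ along $\omega'$ are holomorphic and contract exponentially on a complex disc about $x'_0$, whose radius does not depend on $\eps$. Pull a point $x$ of this disc back to time $p$, and let the resulting orbit drive the response from the state $y'_p$. The contraction in the proof of Lemma~\ref{lem1} also holds for complex deviations. On a small enough disc, the value at time $0$ therefore converges uniformly as $p\to-\infty$ to a holomorphic function $\varphi(x)$, and $y''_0=\varphi(x_0)$. So $z_0$ lies with positive probability on the graph $\Gamma$ of $\varphi$ over a closed subdisc.

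\emph{Step 2: the curve is algebraic.}
Suppose that $z$ and $T^nz$ lie in $\Gamma$. Except for countably many $z$ (isolated zeros of holomorphic functions), $T^n$ carries the germ of the graph at $z$ to its germ at $T^nz$. The measure has no atoms, so by Poincar\'e recurrence this happens for some $z$ and some $n=q\ge1$.

Let $S$ be the full Riemann surface of $\varphi$, including its algebraic branch points at finite points of $\mathbb C^2$. Let $(X,Y):S\to\mathbb C^2$ be the natural map. The points of $S$ are irreducible germs of curves, and $T$ is a finite map. Hence $T^q$ induces a holomorphic map $R:S\to S$ with finite fibres and $(X,Y)\circ R=T^q\circ(X,Y)$.

Almost every point of $\Gamma$ returns to the compact set $\Gamma$ infinitely often under $R$. The derivatives at these returns, $(f^{qn})'(x)$ in the coordinate $x$, tend to infinity. By the Schwarz--Pick lemma $S$ is not hyperbolic. It is not compact, because $X$ is not constant. So $S$ is $\mathbb C$ or $\mathbb C^*$, and by Picard's theorem $R$ is a polynomial or a Laurent monomial, respectively. The same returns rule out degree one, since an automorphism either does not expand the flat metric or sends all points but one to infinity. After doubling $q$ we may therefore write $R(t)=t^d$ with $d\ge2$. This holds globally on $\mathbb C^*$, and in the B\"ottcher coordinate near infinity on $\mathbb C$.

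Let $\mathcal G$ be the Green function of $f$. It is continuous, $\mathcal G\circ f=2\mathcal G$, and $\mathcal G(x)-\ln^+|x|$ is bounded. Near an end of $S$,
\[
\mathcal G(X(t))=2^{-qn}\,\mathcal G\bigl(X(t^{d^n})\bigr).
\]
The left side is thus invariant under rotation by all $d^n$-th roots of unity, so it depends only on $|t|$. If $X$ is unbounded near the end, its maximum on circles tends to infinity, and hence so does its minimum. Therefore $X$ has no essential singularity. Comparing orders of poles in $X\circ R=f^q\circ X$ gives $d=2^q$.

Suppose that $S=\mathbb C^*$. If $X$ had no zero, it would be a monomial, and so would $f^q$, although $f'(0)\neq0$. The zeros of $X$ thus form a non-empty finite set that $R$ maps into itself. One of them is periodic, with some period $k$, multiplier $d^k$ and multiplicity $\nu$. Expanding $X\circ R^k=f^{qk}\circ X$ there gives $d^{k\nu}=a_x^{qk}$. So $a_x=2^\nu$, which is excluded.

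Hence $S=\mathbb C$ and $X$ is a polynomial. The maximum $h(\xi)$ of $\ln^+|(X,Y)|$ on $|t|=\xi$ satisfies $h(\xi^d)\le d\,h(\xi)+\mathrm{const}$, because $T^q$ has degree $d$. Thus $h(\xi)=O(\ln\xi)$, and $Y$ is a polynomial too. We obtain polynomially parametrized curves $\Gamma_j$, $j\in\mathbb Z/q\mathbb Z$, none of them vertical, with $T\Gamma_j=\Gamma_{j+1}$.

In the coordinates $u=a_x(\frac12-x)$, $v=(1-\sigma)a_y(\frac12-y)$ the map~(\ref{logi}) reads
\[
\tilde u=u^2+a,\qquad \tilde v=v^2+b\tilde u+c,
\]
where
\[
a=\frac{a_x(2-a_x)}4,\qquad b=\frac{\sigma(1-\sigma)a_y}{a_x},\qquad c=\frac{(1-\sigma)^2a_y(2-a_y)}4 .
\]
The slope $w_j=\lim_{u\to\infty}v/u$ of $\Gamma_j$ obeys $w_{j+1}=w_j^2+b$. So the slopes are all finite or all infinite.

\emph{Step 3: finite slopes.}
Since $b>0$, zero is not periodic under $w\mapsto w^2+b$, and so $w_j\ne0$. Suppose that $\Gamma_j$ has several points over a generic $u$. Two of its branches $v_1,v_2$ differ at infinity by a quantity of order $|u|^\tau$ with $\tau<1$. Let $\tau_j$ be the largest such exponent. The images differ by $(v_1-v_2)(v_1+v_2)$, which has order $|\tilde u|^{(1+\tau)/2}$. Hence $\tau_{j+1}\ge(1+\tau_j)/2>\tau_j$, contradicting periodicity.

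Each $\Gamma_j$ is therefore a line $v=w_ju+\beta_j$. Its image is a line only if $\beta_j=0$. Matching constant terms then gives $w_j^2=c/a$ for all $j$, so that $(c/a+b)^2=c/a$. Equivalently,
\begin{equation}\label{line}
\Bigl((1-\sigma)Q+\sigma\frac{a_y}{a_x}\Bigr)^2=Q,\qquad Q=\frac{a_y(a_y-2)}{a_x(a_x-2)} .
\end{equation}
For $a_y\ne a_x$ this has at most two solutions $\sigma$. For $a_x=3.75$, $a_y=3.79$ neither is rational, because $Q=179\cdot379/65625$ is not a rational square.

\emph{Step 4: infinite slopes.}
We exclude these whenever $\mathbb C$ has a non-Archimedean absolute value with
\begin{equation}\label{val}
|2|_*=|a|_*=1,\qquad |b|_*<1,\qquad|c|_*<1 .
\end{equation}
All but countably many $\sigma$ are transcendental over $\mathbb Q(a_x,a_y)$. For them, extend the $(1-\sigma)$-adic absolute value of $\mathbb Q(a_x,a_y)(\sigma)$. For $a_x=3.75$, $a_y=3.79$ and a terminating decimal $\sigma$, extend the $379$-adic absolute value of $\mathbb Q$. Indeed, $a=-105/64$, and the prime $379$ divides the numerators of $b$ and $c$.

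Along $\Gamma_j$ we have $v^n\sim\xi_ju^k$ at infinity, with $\xi_j\ne0$ and integers $k>n\ge1$ that can be taken independent of $j$. Since $\xi_{j+1}=\xi_j^2$, the $\xi_j$ are roots of unity. Let $\Phi(u,v)=0$ be the square-free equation of $\bigcup_j\Gamma_j$. It can be taken monic in $v$, because the parametrizations are polynomial. Up to sign, $\Phi(u,0)$ is the product of the roots $v$. So it has positive degree, and its leading coefficient is a root of unity.

The part of the curve where $|u|_*\le1$ is forward invariant, and $|v|_*$ is bounded on it since $\Phi$ is monic. A value $|v|_*>1$ would be squared at each step, so $|v|_*\le1$ there. The symmetric functions of the roots are thus polynomials in $u$ bounded by one on the unit disc. As the residue field is infinite, all coefficients of $\Phi$ have absolute value at most one. The same holds for the polynomial $(\Phi\circ T)/\Phi$, again because $\Phi$ is monic.

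Pass to the residue field, which is algebraically closed. The curve $\bar\Phi=0$ is mapped into itself by $(u,v)\mapsto(u^2+\bar a,v^2)$. It has no vertical component, and it meets $v=0$ in a non-empty finite set. Among its finitely many branches at these points $(u_0,0)$, choose one that maximizes $\operatorname{ord}v/\operatorname{ord}(u-u_0)$. The map doubles this ratio if $u_0\ne0$ and preserves it if $u_0=0$. So a maximizing branch has $u_0=0$. Its image is again maximizing and is centred at $(\bar a,0)$. Thus $\bar a=0$, contradicting~(\ref{val}).
\end{proof}

Exceptional couplings do occur. For $a_x=3.75$, $a_y=3.79$, Eq.~(\ref{line}) has the root $\sigma_0=(Q-\sqrt Q)/(Q-a_y/a_x)\approx0.737$. At this value the line $y-\frac12=\sqrt Q\,(a_x/a_y)(x-\frac12)$ is invariant. It attracts, since $(1-\sigma_0)a_y<1$, and no prehistory is needed.

The value $\sigma=0.14$ used in~\cite{KMSH} is not exceptional. We do not prove that the attractor observed there satisfies~(\ref{GS}), which is a numerical finding of~\cite{KMSH}, or that its drive measure is absolutely continuous. These remain hypotheses when Theorem~\ref{th3} is applied to it.

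\section{H\'enon maps}

Now let the drive be the H\'enon map
\[
H(x)=(f(x,a_x),\,bx^1),\qquad f(x,a)=ax^1(1-x^1)+x^2,\qquad 0<b<1 .
\]
An ergodic measure of positive entropy has exponents $\lambda>0$ and $-s=\ln b-\lambda$, so the drive is of class (I). SRB measures exist for a set of parameters of positive measure~\cite{BY}. For them, (\ref{law}) holds for every response satisfying the assumptions of Section~2.

The case $r_*<s$ does occur. Take any ergodic drive measure of positive entropy and the response
\begin{equation}
y_{n+1}=gy_n+x^1_n,\qquad e^{-s}<g<1,
\end{equation}
a filter of the kind studied in~\cite{HOY,KMY}. We claim that $r_*=r_1=-\ln g$ for all $g$ outside a discrete subset of this interval. For a converging pair,
\[
g^{1-n}\delta y_n\longrightarrow\Delta(g)=\sum_{k\in\mathbb Z}g^{-k}\delta x^1_k ,
\]
and $\Delta$ is holomorphic for $e^{-s}<|g|<1$. Suppose that $r_*=s$ for values $g_i$ accumulating inside the interval. Intersect the corresponding sets $\Omega_*$, viewed as sets of drive trajectories. Positive entropy makes the conditional measures on stable manifolds non-atomic~\cite{LY}. So the intersection contains a converging pair of distinct trajectories. For this pair $\Delta(g_i)=0$ for all $i$. Then $\delta x^1_k=0$ for all $k$, and the trajectories coincide, a contradiction.

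By Theorem~\ref{th2}, outside the discrete set,
\[
K_c=\Bigl(\frac1{|\ln g|}-\frac1{\lambda+|\ln b|}\Bigr)\ln\frac1\eps .
\]
If we add an undriven component $\hat y_{n+1}=\hat g\hat y_n$ with $g<\hat g<1$, the length is unchanged, but now $r_*=r_2$. The largest conditional exponent alone therefore does not determine $K_c$.

For mutual coupling there is no general lower bound on the length. The second system of~\cite{KMSH} is
\[
\begin{aligned}
x^1_{n+1}&=(1-\sigma)f(x_n,a_x)+\sigma f(y_n,a_y),& x^2_{n+1}&=bx^1_n,\\
y^1_{n+1}&=(1-\sigma)f(y_n,a_y)+\sigma f(x_n,a_x),& y^2_{n+1}&=by^1_n .
\end{aligned}
\]
Eliminating $f(y_n,a_y)$ gives, for every $\sigma\neq0$,
\begin{equation}
y^1_n=\frac{(1-\sigma)x^1_n-(1-2\sigma)f(x_{n-1},a_x)}{\sigma},\qquad y^2_n=by^1_{n-1}.
\end{equation}
So~(\ref{finite}) holds with $K=2$ and a polynomial $F$ on every trajectory, synchronized or not. This is an explicit delay reconstruction~\cite{Takens}. For this system a smooth dependence on the prehistory is therefore not evidence of synchronization.

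\section{Weak and strong generalized synchronization}

For an invertible drive the response is a measurable function of $x_0$, and $\alpha(0)$ is its H\"older exponent on large sets. The inequality $\alpha(0)\ge\min\{1,r_1/s\}$, and differentiability on large sets for $r_1>s$, are in essence the results of~\cite{HOY,Stark}. For an SRB drive of class (I), Theorem~\ref{th2} gives the equality
\begin{equation}
\alpha(0)=r_*/s\ \in\ \{r_1/s,\ r_2/s,\ \dots\}\cup\{1\}.
\end{equation}
No intermediate value is possible. For a scalar response this is the counterpart of the critical regularity of~\cite{HNW,DGGJ}, obtained without uniform hyperbolicity or uniform contraction.

Formula~(\ref{law}) also joins the two views of weak synchronization, as fractality~\cite{Pyragas} and as dependence on the prehistory~\cite{KMSH}. The exponent $\alpha(\kappa)$ starts from $r_*/s$, rises with slope $r_*$, and reaches one at $\kappa_c$. A fixed delay corresponds to $\kappa\to0$, which agrees with the unchanged exponent in~\cite{RA}. It is natural to call the regime strong if $r_*=s$ and weak if $r_*<s$. In the weak regime each further decimal digit of accuracy costs $(1/r_*-1/s)\ln10$ steps of prehistory.

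For an invertible drive, the strong regime is reached once $r_1\ge s$. For the logistic maps, by contrast, Theorem~\ref{th3} shows that the regime is weak at every non-exceptional $\sigma<1$. This includes the range $\sigma\ge0.265$, which is treated as strong in~\cite{KMSH} because $y_n\approx x_n$ there.

\section{Conclusions}

We have proved the linear phase tube relation for both types of coupling from generalized synchronization alone, with an explicit error. For SRB drives that are expanding, or invertible and hyperbolic with one negative exponent, we have found the exact resolving power of the tube and the exact length of the prehistory. For the logistic maps the coefficient has been identified at all but countably many coupling strengths.

The results are asymptotic in $\eps$ and hold after an arbitrarily small fraction of trajectories is discarded. For drives with several distinct negative exponents we obtain only the bounds~(\ref{both}). They coincide when $r_*=\min\{r_1,s\}$, and the exact law in the remaining cases is left open.

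\end{document}
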